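\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Qbarl}{\overline{\mathbb{Q}}_\ell}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Dbc}{\mathrm{D}^b_c}
\newcommand{\PervULA}{\mathrm{Perv}^{\mathrm{ULA}}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\title{A short proof of the extension theorem for perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

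\begin{abstract}
We give a short proof of Zurbuchen's theorem that a geometrically irreducible perverse sheaf over a finitely generated field spreads out to a universally locally acyclic, relatively perverse sheaf. At almost every vertical divisor, the decomposition group acts irreducibly on the underlying lisse sheaf and the inertia group acts unipotently. Hence inertia acts trivially. The argument needs no nearby cycles, no section, and no specialization theorem for fundamental groups or monodromy groups.
\end{abstract}

\maketitle

\section*{Introduction}

A constructible sheaf with finite coefficients on the generic fiber of a finite type morphism extends over a dense open subset of the base. For $\ell$-adic sheaves this fails: even an irreducible $\ell$-adic representation of the Galois group of $\BQ$ can ramify at infinitely many primes \cite{Ram}. Zurbuchen showed that, over an arithmetic base, geometric irreducibility excludes this behavior \cite[Introduction and Thm.~2.11]{Zur}:

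\begin{theorem*}
Fix a prime $\ell$, an integral scheme $S_0$ of finite type over $\BZ[1/\ell]$ with function field $k$, and a morphism $X_0 \to S_0$ of finite type. Every geometrically irreducible perverse $\Qbarl$-sheaf $M$ on $X_k$ is the generic fiber of some $M_0 \in \PervULA(X_{U_0}/U_0)$, where $U_0 \subseteq S_0$ is dense and open. When $U_0$ is geometrically unibranch, such an extension of $M$ is unique up to unique isomorphism.
\end{theorem*}

This note gives a simpler proof. The difficulty lies in showing that a geometrically irreducible lisse sheaf ramifies along only finitely many divisors of a model of the variety on which it lives. Our observation is that this can be seen at the generic point of each divisor, from a single finite cover. That cover shows that the decomposition group of almost every vertical divisor acts irreducibly, and that its inertia group acts through matrices close to the identity. The monodromy operator has a non-zero kernel by Grothendieck's argument, and this kernel is stable under the decomposition group. So the operator vanishes.

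We compare this with earlier work. For lisse sheaves on smooth varieties over number fields, the result is \cite[Prop.~6.1]{Pet}, where it suffices that all geometric endomorphisms are scalars; Petrov attributes the argument to Litt \cite{Litt}. Zock \cite[\S 4]{Zock} treats lisse sheaves on smooth schemes over a curve. These treatments go through the specialization of fundamental groups.

The proof of the general case in \cite{Zur} first makes the support smooth over the base by a Frobenius twist (Lem.~1.16 there). Abhyankar's lemma shows that ramification can be tested on an \'etale-local section (Thm.~2.2). Smooth base change and Katz's argument on the specialization of monodromy show that almost all nearby cycles are lisse, irreducible, and compatible with that section (Lem.~2.8). Schur's lemma reduces the problem to the determinant along the section (Thm.~2.6), and this character of the base is controlled by the local monodromy theorem (Lem.~2.9). We apply the local monodromy argument on the total space and to the whole representation. It then requires only the elementary Lemmas \ref{burnside_LEM} and \ref{divisors_LEM} as input, and the other steps just listed are not needed.

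Several ideas are borrowed. From \cite{Zur} we keep the use of purity at vertical divisors, the reduction modulo a large power of $\ell$, and the passage from lisse to perverse sheaves by a relative intermediate extension. As in that paper, uniqueness comes from a theorem of Hansen and Scholze \cite{HS}. Lemma \ref{burnside_LEM} is an easy substitute for the finite level arguments in \cite[\S 8.18]{Katz}, and the computation in Lemma \ref{inertia_LEM} is Grothendieck's \cite[Appendix]{ST}. No result of \cite{Zur}, \cite{Pet}, \cite{Litt} or \cite{Zock} is used in the proofs. We do not discuss the applications in \cite{Zur}, or the variant up to twist over non-arithmetic bases.

\subsection*{Overview}
Section \ref{lisse_SEC} treats lisse sheaves and contains the new argument. Section \ref{perverse_SEC} deduces the theorem above, restated as Theorem \ref{perverse_THM}. The appendix derives the $\ell$-adic form of Deligne's generic local acyclicity theorem from the torsion case.

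\medskip
\begin{center}
\textbf{Notations and conventions}
\end{center}
\smallskip

\begin{itemize}[leftmargin=2em]
\item The prime $\ell$ is invertible on every scheme we consider. An \emph{arithmetic} scheme is a scheme of finite type over $\BZ[1/\ell]$. Schemes need not be separated.
\item Subscripts denote base change. To \emph{shrink} an integral scheme is to replace it by a dense open subscheme, and everything over it by the restriction.
\item For a field $K$, we write $K^s \subseteq \overline{K}$ for a separable and an algebraic closure, and $G_K = \Gal(K^s/K)$.
\item Let $S_0$ be integral with function field $k$. A point of an $S_0$-scheme $Y_0$ is \emph{vertical} if it does not lie in $Y_k$.
\item $\Dbc(X)$ is the category of constructible $\Qbarl$-complexes of \cite[\S 6.8]{BS}. A lisse or perverse sheaf on a $k$-scheme is \emph{geometrically irreducible} if its pullback to $\kbar$ is irreducible.
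\item $\CO$ denotes the ring of integers of a finite extension of $\BQ_\ell$ in $\Qbarl$. A subgroup of $\GL_n(\CO)$ is \emph{irreducible} if it acts irreducibly on $\Qbarl^{\,n}$. On a connected normal Noetherian scheme $V$, a lisse $\Qbarl$-sheaf is given by a continuous homomorphism $\pi_1(V) \to \GL_n(\CO)$ for some $\CO$.
\item $\Perv(X_0/S_0) \subseteq \Dbc(X_0)$ consists of the complexes that are perverse on each geometric fiber. Its full subcategory $\PervULA(X_0/S_0)$ consists of the universally locally acyclic (ULA) objects; the definition is recalled in the appendix.
\end{itemize}

\section{Lisse sheaves}\label{lisse_SEC}

In this section we extend geometrically irreducible lisse sheaves. The total space is assumed regular, but it need not be smooth over the base.

\begin{theorem}\label{lisse_THM}
Let $S_0$ be an integral arithmetic scheme with function field $k$. Let $V_0 \to S_0$ be a dominant morphism of finite type, with $V_0$ regular and connected and $V_k$ geometrically connected. Every geometrically irreducible lisse $\Qbarl$-sheaf $F$ on $V_k$ extends to a lisse $\Qbarl$-sheaf on $V_{U_0}$ for some dense open $U_0 \subseteq S_0$.
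\end{theorem}

The proof combines three lemmas. The first detects irreducibility modulo a power of $\ell$. The second shows that, at such a finite level, the decomposition group of almost every vertical divisor contains the geometric monodromy group. The third concludes that inertia acts trivially. We begin by recording the classical results involved.

\begin{remark}\label{classical_REM}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item An integral scheme of finite type over a field is geometrically irreducible if that field is separably closed in its function field. A finite type morphism to an integral Noetherian scheme with geometrically irreducible generic fiber has irreducible fibers over a dense open subset \cite[4.5.9 and 9.7.7]{EGA}.
\item Let $K$ be a discretely valued field whose residue field $\kappa$ has characteristic different from $\ell$. An extension of the valuation to $K^s$ determines inertia and decomposition groups $I \subseteq D \subseteq G_K$, with $D/I = G_\kappa$. The maximal pro-$\ell$ quotient of $I$ is isomorphic to $\BZ_\ell$, and conjugation by $D$ acts on it through the cyclotomic character $\chi\colon D \to G_\kappa \to \BZ_\ell^\times$ \cite[Tag 0BSD]{Stacks}.
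\item (Zariski--Nagata purity.) Let $V$ be a connected regular Noetherian scheme with function field $K$. A continuous homomorphism from $G_K$ to a profinite group factors through $\pi_1(V)$ if it kills the inertia groups at all codimension one points of $V$. This is \cite[Exp.~X, Thm.~3.1]{SGA1}, applied to each finite quotient.
\end{enumerate}
\end{remark}

\begin{lemma}\label{burnside_LEM}
Let $\Delta \subseteq \GL_n(\CO)$ be an irreducible subgroup. There is an integer $m \geq 2$ such that a subgroup of $\GL_n(\CO)$ is irreducible whenever its image in $\GL_n(\CO/\ell^m)$ contains the image of $\Delta$.
\end{lemma}

\begin{proof}
By Burnside's theorem, $\Delta$ contains a basis $g_1, \ldots, g_{n^2}$ of the matrix algebra $\mathrm{M}_n(\Qbarl)$. The entries of the $g_i$ form an $n^2 \times n^2$ matrix with non-zero determinant $\delta \in \CO$. Take $m \geq 2$ with $\delta \notin \ell^m\CO$. For matrices $h_i \equiv g_i \pmod{\ell^m}$, the corresponding determinant is congruent to $\delta$, hence non-zero. So the $h_i$ span $\mathrm{M}_n(\Qbarl)$, and any group containing them is irreducible.
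\end{proof}

\begin{lemma}\label{divisors_LEM}
Let $Y_0 \to S_0$ be a dominant finite type morphism of integral Noetherian schemes, with function fields $L \supseteq k$ and with $Y_0$ normal. Let $k'$ be the separable closure of $k$ in $L$. After shrinking $S_0$, every $S_0$-automorphism of $Y_0$ that acts trivially on $k'$ fixes every vertical codimension one point of $Y_0$.
\end{lemma}

\begin{proof}
We may assume $S_0 = \Spec A$. The extension $k'/k$ is finite because $L/k$ is finitely generated. Write $k' = k(a)$, where $a$ is scaled to be integral over $A$. Since $Y_0$ is normal, $a$ is a regular function on $Y_0$. It defines a morphism
\[
q\colon Y_0 \to S_0' := \Spec A[a].
\]
By Remark \ref{classical_REM}(a), the fibers of $q$ are irreducible outside a proper closed subset of $S_0'$. The image of this subset under the finite morphism $S_0' \to S_0$ is closed and misses the generic point. After removing it, all fibers of $q$ are irreducible.

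Let $y \in Y_0$ be vertical of codimension one. Its only proper generization is the generic point of $Y_0$, which lies in a different fiber of $q$. Hence $y$ is the unique generic point of its fiber. An $S_0$-automorphism fixing $a$ preserves each fiber of $q$, and so it fixes $y$.
\end{proof}

\begin{lemma}\label{inertia_LEM}
In the setting of Remark \ref{classical_REM}(b), suppose that $\kappa$ is finitely generated over its prime field. Let $\rho\colon D \to \GL_n(\CO)$ be a continuous homomorphism. If $\rho(D)$ is irreducible and $\rho(I)$ is trivial modulo $\ell^2$, then $\rho(I)$ is trivial.
\end{lemma}

\begin{proof}
The group $1 + \ell^2\mathrm{M}_n(\CO)$ is pro-$\ell$, and the logarithm converges on it with inverse the exponential. By Remark \ref{classical_REM}(b), the group $\rho(I)$ has a topological generator $u$, and $\rho(g)u\rho(g)^{-1} = u^{\chi(g)}$ for $g \in D$. Thus $N := \log u$ satisfies
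\begin{equation}\label{monodromy_EQ}
\rho(g)N\rho(g)^{-1} = \chi(g)N \qquad (g \in D).
\end{equation}
Every finite extension of $\kappa$ contains only finitely many roots of unity, so $\chi$ has infinite image. Choosing $g$ with $\chi(g)^n \neq 1$ and taking determinants in \eqref{monodromy_EQ}, we find $\ker N \neq 0$. By \eqref{monodromy_EQ} again, $\ker N$ is stable under $\rho(D)$. Irreducibility gives $N = 0$, and so $u = 1$.
\end{proof}

\begin{proof}[Proof (Thm.~\ref{lisse_THM})]
Let $K$ be the function field of $V_0$, and take $k^s \subseteq K^s$. The sheaf $F$ is given by a representation
\[
\rho\colon G_K \twoheadrightarrow \pi_1(V_k) \to \GL_n(\CO).
\]
The scheme $V_{k^s}$ is regular and connected, with function field $Kk^s$. Hence the group $H := \Gal(K^s/Kk^s)$ surjects onto $\pi_1(V_{k^s}) = \pi_1(V_\kbar)$, and $\Delta := \rho(H)$ is irreducible. Let $m$ be the integer attached to $\Delta$ by Lemma \ref{burnside_LEM}.

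Let $L/K$ be the finite Galois extension cut out by $\rho$ modulo $\ell^m$, and let $Y_0$ be the normalization of $V_0$ in $L$. The finite morphism $Y_0 \to V_0$ is \'etale over $V_k$. Shrink $S_0$ so that it is \'etale everywhere and so that the conclusion of Lemma \ref{divisors_LEM} holds. By purity, it now suffices to show that $\rho$ is unramified at every codimension one point $x \in V_0$. This is clear for $x \in V_k$, so let $x$ be vertical.

Extend the valuation of $x$ to $K^s$. This gives groups $I \subseteq D \subseteq G_K$ and a vertical codimension one point $y \in Y_0$ above $x$. The image of $D$ in $\Gal(L/K)$ is the stabilizer of $y$. The group $H$ acts trivially on $k' = L \cap k^s$, so it fixes $y$ by Lemma \ref{divisors_LEM}. Therefore $\rho(D)$ contains $\Delta$ modulo $\ell^m$, and $\rho(D)$ is irreducible by the choice of $m$.

The group $\rho(I)$ is trivial modulo $\ell^m$ because $Y_0 \to V_0$ is \'etale. The residue field of $x$ is finitely generated because $V_0$ is arithmetic. Lemma \ref{inertia_LEM} shows that $\rho(I)$ is trivial.
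\end{proof}

\section{Perverse sheaves}\label{perverse_SEC}

We now deduce the theorem of the introduction. By an \emph{extension} of $M \in \Perv(X_k)$ over $U_0$ we mean an object $M_0 \in \PervULA(X_{U_0}/U_0)$ together with an isomorphism $(M_0)_k \cong M$.

\begin{theorem}\label{perverse_THM}
Let $X_0 \to S_0$ be a finite type morphism to an integral arithmetic scheme with function field $k$, and let $M \in \Perv(X_k)$ be geometrically irreducible.
\begin{enumerate}
\item $M$ has an extension over some dense open $U_0 \subseteq S_0$.
\item If $U_0$ is geometrically unibranch, any two extensions over $U_0$ are related by a unique isomorphism inducing the identity of $M$.
\end{enumerate}
\end{theorem}

We write $M$ as the intermediate extension of a lisse sheaf, apply Theorem \ref{lisse_THM}, and form the intermediate extension over $S_0$, as in \cite[Lem.~1.15]{Zur}. This uses the following general facts.

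\begin{remark}\label{formalism_REM}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Over an algebraically closed field, an irreducible perverse sheaf has irreducible support, and it is a shifted irreducible lisse sheaf on every sufficiently small dense open subset of its support \cite[Thm.~4.3.1]{BBD}. Over any field, an irreducible perverse sheaf is the intermediate extension of its restriction to any dense open subset of its support \cite[Cor.~1.4.25]{BBD}.
\item For a morphism $X_0 \to S_0$ of arithmetic schemes, $\Perv(X_0/S_0)$ is the heart of a $t$-structure on $\Dbc(X_0)$ for which restriction to each fiber is $t$-exact \cite[Thm.~1.1]{HS}. We write ${}^{p/S_0}\mathcal{H}^0$ for its cohomology functor.
\item For an immersion $j$ of arithmetic schemes, $j_!$ and $Rj_*$ preserve constructibility; see \cite[Thm.~1.1]{Del} and, for $\ell$-adic coefficients, \cite[\S\S 6.7--6.8]{BS}.
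\item Let $W \to U_0$ be a separated finite type morphism to a geometrically unibranch integral Noetherian scheme with function field $k$. Then restriction $\PervULA(W/U_0) \to \Perv(W_k)$ is fully faithful \cite[Thm.~1.10(ii)]{HS}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof (Thm.~\ref{perverse_THM})]
(1) Pullback to $\kbar$ is exact and kills no non-zero perverse sheaf, so $M$ is irreducible. Its support $Z \subseteq X_k$ is geometrically irreducible by Remark \ref{formalism_REM}(a); put $d = \dim Z$. The reduced closure of $Z$ in $X_0$ is an integral arithmetic scheme, so it has a dense open regular subscheme $V_0$. Shrink $V_0$ until the cohomology sheaves of $M$ are lisse on $V_k$, and let $j\colon V_0 \to X_0$ be the immersion.

The scheme $V_\kbar$ is connected, and on a dense open subset of it $M_\kbar$ is an irreducible lisse sheaf placed in degree $-d$. It follows that $M|_{V_k} = F[d]$ with $F$ lisse and geometrically irreducible. By Remark \ref{formalism_REM}(a), we have $M \cong (j_k)_{!*}(F[d])$.

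By Theorem \ref{lisse_THM}, after shrinking $S_0$ the sheaf $F$ extends to a lisse sheaf $F_0$ on $V_0$. Using Remark \ref{formalism_REM}(b) and (c), define
\[
M_0 := \im\Big({}^{p/S_0}\mathcal{H}^0\big(j_!F_0[d]\big) \to {}^{p/S_0}\mathcal{H}^0\big(Rj_*F_0[d]\big)\Big) \in \Perv(X_0/S_0).
\]
Restriction to $X_k$ is $t$-exact. It commutes with $j_!$ and $Rj_*$ because $X_k \to X_0$ is a localization, and in particular weakly \'etale. Hence
\[
(M_0)_k \cong (j_k)_{!*}(F[d]) \cong M.
\]
Like every constructible complex, $M_0$ is ULA over a dense open $U_0 \subseteq S_0$ (Lemma \ref{ula_LEM}).

(2) It suffices to show that $\Hom(A,B) \to \Hom(A_k,B_k)$ is bijective for all $A, B \in \PervULA(X_{U_0}/U_0)$. In the separated case this is Remark \ref{formalism_REM}(d). In general, we use induction on the number of affine opens needed to cover $X_{U_0}$. Write $X_{U_0} = W_1 \cup W_2$, where $W_1$ is affine and $W_2$ is covered by fewer affine opens. Objects in the heart of a $t$-structure have no negative Ext groups, so the Mayer--Vietoris sequence begins
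\[
0 \to \Hom(A,B) \to \Hom_{W_1}(A,B) \oplus \Hom_{W_2}(A,B) \to \Hom_{W_1 \cap W_2}(A,B),
\]
and likewise on the generic fiber. The claim holds on the separated schemes $W_1$ and $W_1 \cap W_2$, and on $W_2$ by induction. Hence it holds on $X_{U_0}$.
\end{proof}

\section{Appendix}

For completeness we include the standard passage from torsion to $\ell$-adic coefficients used above. A more general version appears in the appendix of \cite{Zur}.

A complex $A$ on $X$ is ULA over $S$ if the following holds after every base change on $S$ \cite[Thm.~1.6(iii)]{HS}. For each geometric point $x$ of $X$, with image $s$ in $S$, and each geometric point $t$ of the strict henselization $S_{(s)}$, the map
\begin{equation}\label{ula_EQ}
R\Gamma(X_{(x)}, A) \to R\Gamma(X_{(x)} \times_{S_{(s)}} t, A)
\end{equation}
is an isomorphism. This condition is local on $X$. Deligne proved that, for $X$ of finite type over a Noetherian scheme $S$, a constructible \'etale sheaf of $\BZ/\ell^r$-modules on $X$ is ULA over a dense open subset of $S$ \cite[Thm.~2.13]{Del}.

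\begin{lemma}\label{ula_LEM}
Let $X_0 \to S_0$ be a morphism of arithmetic schemes. Every $A \in \Dbc(X_0)$ is ULA over a dense open subset of $S_0$.
\end{lemma}

\begin{proof}
We can write $A = B \otimes_\CO \Qbarl$ for some $\CO$ and some constructible complex $B$ of $\CO$-modules \cite[\S 2, Cor.~2.4]{HS}. The complex $B \otimes^L_\CO \CO/\ell$ has finitely many non-zero cohomology sheaves, and they are constructible \'etale sheaves. By Deligne's theorem, it is ULA over a dense open $U_0 \subseteq S_0$.

After any base change $S \to U_0$, the cone of \eqref{ula_EQ} for $B$ is derived $\ell$-complete and vanishes modulo $\ell$. So it is zero. The schemes in \eqref{ula_EQ} are affine, and $\Qbarl$ is a filtered colimit of finite free $\CO$-modules. Hence both sides of \eqref{ula_EQ} commute with $- \otimes_\CO \Qbarl$, and \eqref{ula_EQ} is an isomorphism for $A$ as well.
\end{proof}

\end{document}
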